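\documentclass[journal]{IEEEtran}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GR}{\mathrm{GR}}

\begin{document}

\title{Quasi-cyclic perfect codes in Doob graphs from differences of squares in Galois rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\boldmath
Let $\GR(4^\Delta)$ be the Galois ring of characteristic $4$ and order $4^\Delta$. Shi, Li, Krotov, and \"Ozbudak proved that for odd $\Delta$ its nonzero elements can be partitioned into $6$-sets $\{\pm a,\pm b,\pm(a+b)\}$ and $3$-sets $\{c,2c,3c\}$ that are permuted by the Teichm\"uller units and, unless $3$ divides $\Delta$, by the ring automorphisms. We give a short proof, based on the identity $1+2r=(1+r)^2-r^2$. Our partition is explicit and has both symmetries for every $\Delta\ge1$.

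For odd $\Delta\ge3$, we recover the existence of quasi-cyclic additive $1$-perfect codes in the Doob graph $D((2^\Delta-1)(2^\Delta-2)/6,\,2^\Delta-1)$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{D}{oob} graphs are distance-regular graphs with the same intersection arrays as the quaternary Hamming graphs, which makes them a natural place to look for perfect codes. The \emph{Shrikhande graph} has vertex set $\ZZ_4^2$, two vertices being adjacent when they differ by $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,1)$. The \emph{Doob graph} $D(m,n)$ is a Cartesian product with $m$ Shrikhande factors and $n$ factors $K_4$. A code in a graph is \emph{$1$-perfect} if the balls of radius $1$ around the codewords partition the vertex set.

Koolen and Munemasa \cite{KM} found the first $1$-perfect codes in Doob graphs. Krotov determined the parameters of linear \cite{K16} and of unrestricted \cite{K20} $1$-perfect codes. The additive case, begun in \cite{K16}, was completed by Shi, Huang, and Krotov \cite{SHK}. The papers \cite{K16,SHK} also contain quasi-cyclic additive $1$-perfect codes in $D(m,n)$ with
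\begin{equation}\label{eq:mn}
m=\frac{(2^\Delta-1)(2^\Delta-2)}{6},\qquad n=2^\Delta-1
\end{equation}
for $\Delta=3,5,7$. Shi, Li, Krotov, and \"Ozbudak \cite{SLKO} obtained such codes for all odd $\Delta\ge3$. Their main theorem \cite[Theorem~3]{SLKO} provides, for odd $\Delta$, a partition of $\GR(4^\Delta)\setminus\{0\}$ into $m$ sixtuples $\{\pm a,\pm b,\pm(a+b)\}$ and $n$ triples $\{c,2c,3c\}$. The partition is invariant under multiplication by the nonzero elements of the Teichm\"uller set $\TT$ and, if $3\nmid\Delta$, under the ring automorphisms.

The goal of this paper is a simpler proof of that theorem. The proof in \cite{SLKO}, the only one we know of, sorts the $2$-cyclotomic cosets by size and proves a divisibility property of their numbers. It then finds the sixtuples by solving quadratic equations over $\FF_{2^\Delta}$, with a case analysis on traces and a separate construction for cosets whose size is a multiple of $3$.

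All these steps can be avoided by writing a unit as a difference $x-y$ of two elements of $\TT$. The six differences of any three elements of $\TT$ automatically form a sixtuple of the required shape. So it is enough to split the pairs of nonzero elements of $\TT$ into triangles in a symmetric way, and the lines of the binary projective space do this. Neither restriction on $\Delta$ is needed.

Both ingredients are classical. The unique representation of units as differences says that $\TT$ is a relative difference set. It can be found in Hammons \emph{et al.} \cite[Sect.~III]{HKCSS} and, with later proofs, in \cite[Prop.~5.8]{KP} and \cite[Sect.~3]{Mah}; we prove it below in a few lines. Replacing a block by the blocks of a design on its points is a standard device of design theory, see, e.g., \cite{BJL}. Our contribution is the observation that together they give the theorem.

Section~\ref{s:back} fixes the notation. The partition is constructed in Section~\ref{s:part}, and the codes are derived from it in Section~\ref{s:codes}. Section~\ref{s:concl} comments on the freedom in the construction.

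\section{Background material}\label{s:back}

\subsection{Galois rings}

We need only the basic description of the ring, see \cite[Ch.~6]{Wan}. Let $\Delta\ge1$, $q=2^\Delta$, and $\RR=\GR(4^\Delta)=\ZZ_4[\xi]$, where $\xi$ is a root, of multiplicative order $q-1$, of a basic primitive polynomial of degree $\Delta$ over $\ZZ_4$. The \emph{Teichm\"uller set}
$$\TT=\{0,1,\xi,\ldots,\xi^{q-2}\}$$
is closed under multiplication, and the reduction $r\mapsto\overline r$ modulo $2\RR$ maps it bijectively onto $\RR/2\RR\cong\FF_q$. Put $\TT^*=\TT\setminus\{0\}$.

Each element of $\RR$ has a unique expansion $t+2s$ with $t,s\in\TT$, and it is a unit exactly when $t\ne0$. Thus $\RR\setminus\{0\}$ consists of $q(q-1)$ units and the $q-1$ elements $2s$, $s\in\TT^*$. In Section~\ref{s:codes} we also use that $\RR$ has exactly $\Delta$ ring automorphisms.

\subsection{Additive codes in Doob graphs}

Taking $\ZZ_4$ as the vertex set of $K_4$, we regard $D(m,n)$ as a Cayley graph on $(\ZZ_4^2)^m\times\ZZ_4^n$. The \emph{weight} of a word is its distance from the zero word, and an \emph{additive code} is a subgroup.

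The basis $1,\xi,\ldots,\xi^{\Delta-1}$ identifies the elements of $\RR$ with the columns of height $\Delta$ over $\ZZ_4$. Given a matrix $H$ with columns $h_1,\ldots,h_{2m+n}\in\RR$, the \emph{syndrome} of a word $v$ is $\sum_i v_ih_i$. The words with zero syndrome form the additive code with \emph{check matrix} $H$.

\section{Partitions of $\GR(4^\Delta)$}\label{s:part}

\begin{lemma}\label{l:diff}
{\rm(i)} $\TT$ is the set of all squares in $\RR$.

{\rm(ii)} The map $(x,y)\mapsto x-y$ is a bijection from the ordered pairs of distinct elements of $\TT$ onto the units of $\RR$.
\end{lemma}

\begin{proof}
(i) For $t,s\in\TT$, we have $(t+2s)^2=t^2\in\TT$ and $t=(t^{q/2})^2$.

(ii) Every unit can be written as $t(1+2r)$ with $t\in\TT^*$ and $r\in\RR$, and
$$t(1+2r)=t(1+r)^2-tr^2 .$$
Both $t(1+r)^2$ and $tr^2$ lie in $\TT$ by (i), and they are distinct because their difference is a unit. So each of the $q(q-1)$ units is the image of a pair. As there are only $q(q-1)$ pairs, the claim follows.
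\end{proof}

Call a $3$-subset $\{x,y,z\}$ of $\TT^*$ a \emph{line} if $x+y+z\in2\RR$. Two distinct elements $x,y$ of $\TT^*$ lie on exactly one line: its third point is determined by $\overline z=\overline x+\overline y$, and this sum differs from $0$, $\overline x$, and $\overline y$. In particular, there are $(q-1)(q-2)/6$ lines.

\begin{theorem}\label{th:main}
For every $\Delta\ge1$, the $2^\Delta-1$ triples
\begin{equation}\label{eq:three}
\{t,2t,3t\},\qquad t\in\TT^*,
\end{equation}
and the $(2^\Delta-1)(2^\Delta-2)/6$ sixtuples
\begin{equation}\label{eq:six}
\{\pm(x-y),\,\pm(y-z),\,\pm(x-z)\},
\end{equation}
where $\{x,y,z\}$ runs over the lines, partition $\RR\setminus\{0\}$. Each sixtuple has the form $\{\pm a,\pm b,\pm(a+b)\}$. The partition is invariant under multiplication by $\xi$ and under all automorphisms of $\RR$.
\end{theorem}

\begin{proof}
An ordered pair of distinct elements of $\TT$ either is $(t,0)$ or $(0,t)$ with $t\in\TT^*$, or lies on exactly one line. By Lemma~\ref{l:diff}(ii), the elements $t$ and $3t=-t$ in \eqref{eq:three} and the elements in \eqref{eq:six} therefore list the units, each exactly once. The elements $2t$ list the rest of $\RR\setminus\{0\}$, again once each. This gives the partition, and \eqref{eq:six} has the stated form with $a=x-y$ and $b=y-z$.

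Let $g$ be the multiplication by $\xi$ or a ring automorphism. Then $g$ is an additive bijection that permutes $\TT^*$; for an automorphism, this follows from Lemma~\ref{l:diff}(i). Being additive, $g$ preserves $2\RR$, and so it permutes the lines. It maps the triple of $t$ to the triple of $g(t)$, and the sixtuple of a line $L$ to the sixtuple of $g(L)$.
\end{proof}

\begin{example}
Let $\Delta=3$ and $\xi^3=1+3\xi+2\xi^2$. The lines are $\xi^i\{1,\xi,\xi^3\}$, $i=0,\ldots,6$. The $63$ nonzero elements of $\GR(4^3)$ split into the seven triples $\xi^i\{1,2,3\}$ and the seven sixtuples
$$\xi^i\{\pm(1-\xi),\,\pm(\xi-\xi^3),\,\pm(1-\xi^3)\}.$$
\end{example}

\section{Quasi-cyclic 1-perfect codes}\label{s:codes}

We pass from the partition to a code by the syndrome argument used in \cite{SHK,SLKO}. To make the symmetries act as coordinate permutations, we order the lines consistently.

\begin{corollary}
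Let $\Delta\ge3$ be odd, and let $m$ and $n$ be given by \eqref{eq:mn}. There is an additive $1$-perfect code $C$ in $D(m,n)$ with a check matrix $H$ such that
\begin{itemize}
\item multiplication by $\xi$ permutes the columns of $H$ in cycles of length $2^\Delta-1$;
\item if $3\nmid\Delta$, then every automorphism of $\RR$ permutes the columns of $H$;
\item the resulting coordinate permutations are automorphisms of $D(m,n)$ that preserve $C$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $G$ be the group of maps $r\mapsto t\sigma(r)$, where $t\in\TT^*$, and $\sigma$ is any automorphism of $\RR$ if $3\nmid\Delta$ and the identity otherwise. Its order, $\Delta(q-1)$ or $q-1$ respectively, is coprime to $6$ because $\Delta$ is odd. Hence an element of $G$ that maps a line to itself fixes its three points. We can therefore order one line in each $G$-orbit arbitrarily and transfer this ordering unambiguously to the whole orbit.

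Let $H$ have a pair of columns $(x-y,\,y-z)$ for each line, ordered as $(x,y,z)$, followed by the $n$ columns $t\in\TT^*$. Let $C$ be the code with check matrix $H$. The six words of weight $1$ in a Shrikhande factor have the syndromes \eqref{eq:six}, and the three in a factor $K_4$ have the syndromes \eqref{eq:three}. By Theorem~\ref{th:main}, each element of $\RR$ is the syndrome of exactly one word of weight at most $1$. So for each word $v$ there is exactly one $e$ of weight at most $1$ with $v-e\in C$; that is, $C$ is $1$-perfect.

By the choice of orderings, every $g\in G$ permutes the $m$ ordered pairs of columns, and it also permutes the last $n$ columns. The corresponding coordinate permutation is thus an automorphism of $D(m,n)$. It takes a word with syndrome $s$ to a word with syndrome $g(s)$, so it preserves $C$. Finally, all columns are units, so their orbits under multiplication by $\xi$ have length $q-1$.
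\end{proof}

\section{Concluding remarks}\label{s:concl}

We have obtained the partition theorem of \cite{SLKO}, without its restrictions on $\Delta$, by taking differences along the lines in the Teichm\"uller set. To get a partition, we used only that the lines form a Steiner triple system on $\TT^*$. Any other such system gives a partition as well, and by Lemma~\ref{l:diff}(ii) different systems give different partitions. In particular, through the labeling $i\mapsto\xi^i$, every translation-invariant Steiner triple system on $\ZZ_{2^\Delta-1}$ yields a partition invariant under multiplication by $\xi$.

\end{document}
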